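\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ch}{{\mathcal C}}
\newcommand{\BK}{\Box_{\mathbf K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\Str}{{\mathrm{Str}}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Strichartz estimates on Kerr backgrounds]
{A short proof of the Strichartz estimates on Kerr black hole backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tohaneanu's global Strichartz estimates for the wave
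equation on Kerr space-times with small angular momentum. The logarithmic local
energy estimate on which the original proof rests is not used. Instead we show
that, for a damped model of the trapping region, the $L^6$ norm of every finite
energy solution decays exponentially. This comes from commuting with one first
order operator, and it yields the nonsharp Strichartz estimates by interpolation.
\end{abstract}

\maketitle

\section{Introduction}

Light rays can orbit a Kerr black hole forever, and for this reason local energy
decay for the wave equation holds only with a loss of regularity. Strichartz
estimates are less sensitive. Marzuola, Metcalfe, Tataru and Tohaneanu
\cite{MMTT} showed that on the Schwarzschild space-time all the nonsharp ones hold
globally in time and without loss, and Tohaneanu \cite{T} extended this to Kerr
with small angular momentum. The purpose of this note is to give a simpler proof
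of his theorem.

We normalize the mass to be $1$ and assume that $|a|\ll1$. In Boyer-Lindquist
coordinates the Kerr wave operator is given by
\begin{equation}\label{box}
\varrho^2\BK=\partial_r\Delta\partial_r
-\frac{\big((r^2+a^2)\partial_t+a\partial_\phi\big)^2}{\Delta}
+\Delta_{\S^2}+2a\partial_t\partial_\phi+a^2\sin^2\theta\,\partial_t^2,
\end{equation}
where $\Delta=r^2-2r+a^2$ and $\varrho^2=r^2+a^2\cos^2\theta$. Let $r_-<r_+$ be
the roots of $\Delta$. To cross the event horizon $r=r_+$ we use the coordinates
$(\tilde v,r,\tilde\phi,\theta)$ of \cite{TT,T}. We need to know only that they
agree with $(t,r,\phi,\theta)$ for $r>5/2$, that in them the metric is smooth and
independent of $\tilde v$ for $r>r_-$, and that the level sets of $\tilde v$ are
space-like. From now on we write $t$ for $\tilde v$, and we set
$x=r\omega\in\R^3$ and $\nabla=\nabla_{t,x}$.

Fix $r_e\in(r_-,r_+)$ and let
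\[
\M=\{t\ge0,\ r\ge r_e\},\qquad \Sigma^+=\M\cap\{r=r_e\}.
\]
The surface $\Sigma^+$ is space-like, and waves leave $\M$ through it. The energy
at time $t$ and the outgoing energy are
\[
E[u](t)=\int_{r\ge r_e}|\nabla u(t,x)|^2\,dx,\qquad
E[u](\Sigma^+)=\int_{\Sigma^+}|\nabla u|^2\,r_e^2\,dt\,d\omega .
\]

Following \cite{MMTT,T}, we call $(\rho,p,q)$ a Strichartz pair if
\[
\frac1p+\frac3q=\frac32-\rho,\qquad \frac1p+\frac1q\le\frac12,\qquad 2<p\le\infty,
\]
and we call it nonsharp if $1/p+1/q<1/2$. We allow $q=\infty$ when $p<\infty$. The
case $p=q=\infty$ is excluded as usual, since it would require the false embedding
$L^2\subset\dot H^{-3/2,\infty}$. Sobolev spaces on $\{r\ge r_e\}$ consist of the
restrictions of elements of the corresponding spaces on $\R^3$. The result of
\cite{T} is the following.

\begin{theorem}\label{main}
Let $|a|$ be sufficiently small, and let $(\rho_1,p_1,q_1)$, $(\rho_2,p_2,q_2)$ be
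any nonsharp Strichartz pairs. Then solutions of $\BK u=f$ in $\M$ satisfy
\begin{equation}\label{mainest}
E[u](\Sigma^+)+\sup_{t\ge0}E[u](t)+\|\nabla u\|^2_{L^{p_1}\dot H^{-\rho_1,q_1}}
\lesssim E[u](0)+\|f\|^2_{L^{p_2'}\dot H^{\rho_2,q_2'}} .
\end{equation}
\end{theorem}

The difficulty lies near $r=3$, where the local energy estimate of Tataru and
Tohaneanu \cite{TT} degenerates. The proof in \cite{T}, the only one we know of,
first improves that estimate so that the loss is logarithmic and microlocalized at
the trapped set. This takes a Fourier transform in time, an expansion in
spheroidal harmonics, and the WKB analysis of the radial equation from
\cite{MMTT}. The loss is then removed using a calculus of logarithmic symbols and
pointwise bounds for their kernels.

None of these steps appears here. We place the region near $r=3$ in a compact
manifold, damp the waves which leave it, and prove that
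\begin{equation}\label{key}
\|v(t)\|_{L^6}\lesssim e^{-ct}\|(v,\partial_tv)(0)\|_{H^1\times L^2}.
\end{equation}
The reason is geometric. A wave which stays near $r=3$ for a time $t$ may keep all
of its energy, but its frequencies then lie within an angle $e^{-ct}$ of a
hypersurface, namely the outgoing manifold of the trapped set. Such a wave is far
from saturating the Sobolev embedding. Interpolating \eqref{key} with the local
Strichartz estimates shows that every nonsharp Strichartz norm on $[j,j+1]$ decays
exponentially in $j$, and it only remains to sum.

To measure the concentration we commute with a first order operator $X$ whose
symbol defines the outgoing manifold. This device is not new. Dyatlov \cite{D}
used it to obtain spectral gaps. For $a=0$ our $X$ is the vector field of Holzegel
and Kauffman \cite{HK1}, and the three integrations by parts in
Proposition~\ref{decay} follow their argument; versions for rotating black holes
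are in \cite{HK2,Ma}. Damped models for this kind of trapping go back to Wunsch
and Zworski \cite{WZ}, and replacing symbols by polynomials in the time frequency
is taken from \cite{TT}. The final gluing follows \cite{MMTT}, where it was also
recognized that nonsharp exponents leave room for a gain in the Sobolev embedding.
Our contribution is the lossless bound \eqref{key} and the route from it to
\eqref{mainest}.

We quote no estimate from \cite{T} or \cite{MMTT}. Like those papers we start from
a basic energy and local energy bound, here that of \cite{TT}, but we use the
local energy norms only away from $r=3$.

\section{The Strichartz estimates}

We first list the known estimates that are needed. We then prove \eqref{key},
deduce the Strichartz estimates for the damped model, and return to Kerr. Until
the last step all Strichartz pairs have $q<\infty$. By density we may work with
smooth data and sources having compact support. In particular, the energy controls
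the local $H^1$ norm by Hardy's inequality.

Let $\|u\|_\Str^2$ denote the left side of \eqref{mainest} and let
$\|f\|_{\Str'}=\|f\|_{L^{p_2'}\dot H^{\rho_2,q_2'}}$. For a time interval $I$ we
also use the inhomogeneous norms
\begin{align*}
\|v\|_{S_i(I)}&=\|v\|_{L^{p_i}(I;H^{1-\rho_i,q_i})}
+\|v_t\|_{L^{p_i}(I;H^{-\rho_i,q_i})},\\
\|f\|_{S_i'(I)}&=\|f\|_{L^{p_i'}(I;H^{\rho_i,q_i'})},
\end{align*}
where $i=0$ refers to the energy pair $(0,\infty,2)$. We write $\ell^2S_i$ and
$\ell^2S_i'$ for the square sums of these norms over $I_j=[j,j+1]$, $j\ge0$. Since
$p_i'<2<p_i$,
\begin{equation}\label{emb}
\ell^2S_i\subset S_i(\R_+),\qquad S_i'(\R_+)\subset\ell^2S_i',\qquad
\ell^2S_0\subset H^1_{t,x},\qquad L^2_{t,x}\subset\ell^2S_0'.
\end{equation}

Spatial cutoffs are harmless. Indeed, with $1/\tilde q=1/2-1/(3p)$ the Sobolev
embeddings give
\begin{equation}\label{sob}
\dot H^{\rho,q'}\subset L^{\tilde q'},\qquad
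H^1\subset L^{\tilde q}\subset\dot H^{-\rho,q}.
\end{equation}
By the first of these and duality, multiplication by a $C_0^\infty$ function maps
$\dot H^{\rho,q'}$ into $H^{\rho,q'}$, and $H^{-\rho,q}$ into $\dot H^{-\rho,q}$.
Thus on a bounded set the homogeneous and inhomogeneous norms are interchangeable.

\medskip
{\bf (A) Local energy decay} \cite{TT}. Let $\e>0$, let $|a|$ be small enough
depending on $\e$, and let $K$ be a compact subset of
$\{r\ge r_e,\ |r-3|\ge\e/2\}$. If $\BK u=f$ in $\M$ and $f$ is supported in
$\R_+\times K$, then
\begin{equation}\label{LE}
E[u](\Sigma^+)+\sup_{t\ge0}E[u](t)+\|u\|^2_{H^1(\R_+\times K)}
\lesssim E[u](0)+\|f\|_{L^2}^2 .
\end{equation}
This is contained in the main theorem of \cite{TT}, whose norms are nondegenerate
outside an $O(a)$ neighborhood of $r=3$.

\medskip
{\bf (B) Local Strichartz estimates} \cite{MSS,Ta}. Let $P$ be a wave operator
with smooth, time independent coefficients, including lower order terms, on the
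product of $\R$ and a compact $3$-manifold. Assume that the time slices are
space-like. For any two Strichartz pairs and any $I=[t_0,t_1]$ of length at most
$2$,
\begin{equation}\label{loc}
\|v\|_{S_1(I)}\lesssim\|(v,v_t)(t_0)\|_{H^1\times L^2}+\|Pv\|_{S_2'(I)} .
\end{equation}
This applies also to $\BK$ in $\M$, for functions supported in a fixed bounded
spatial region. One extends the metric, the data and the source across $r=r_e$,
which does not affect the solution in $\M$.

\medskip
{\bf (C) Estimates near infinity.} Using a cutoff in $r/R$, let $g_\infty$ be a
metric equal to the Minkowski metric $g_M$ for $r\le R/2$ and to the Kerr metric
for $r\ge R$. Denote its wave operator by $\Box_\infty$. We have
\[
\sum_{j\in\Z}\ \sup_{|x|\approx2^j}\ \sum_{|\beta|\le2}
|x|^{|\beta|}|\partial^\beta(g_\infty-g_M)|\lesssim R^{-1},
\]
and we fix $R$ so large that the results of Metcalfe and Tataru on small
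perturbations apply. By \cite[Theorem 6]{MT}, if $\Box_\infty v=f_1+f_2$ with
$f_2$ supported in $\{r\le4R\}$, then for any two Strichartz pairs
\begin{equation}\label{far}
\|\nabla v\|_{L^{p_1}\dot H^{-\rho_1,q_1}}\lesssim
\|\nabla v(0)\|_{L^2}+\|f_1\|_{\Str'}+\|f_2\|_{L^2}.
\end{equation}
Moreover, solutions of $\Box_\infty v=0$ have a conserved energy comparable to
$\|\nabla v(t)\|_{L^2}^2$, and they satisfy
$\|v\|_{H^1(\R\times\{r\le4R\})}\lesssim\|\nabla v(0)\|_{L^2}$; see \cite{MT2} or
\cite[Section 2]{TT}.

\medskip
{\bf (D) The Christ-Kiselev lemma} \cite{CK}. If $T$ is a bounded linear map from
$L^{p'}(I)$ to $L^2(I)$, both Banach space valued, and $p'<2$, then
$f\mapsto T(1_{(-\infty,t]}f)(t)$ is bounded as well.

We apply this to the map which sends a source $f$ on $I$ to the solution of the
homogeneous equation that agrees with the forward solution at the end of $I$. By
\eqref{loc} or \eqref{far}, the dual Strichartz norm of $f$ controls the energy of
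this solution. Hence any $L^2_t$ bound for homogeneous solutions extends to
forward solutions. This has two consequences. First,
\begin{equation}\label{farLE}
\|v\|_{H^1(\R_+\times\{r\le4R\})}\lesssim\|\Box_\infty v\|_{\Str'}
\qquad\text{if } (v,v_t)(0)=0 .
\end{equation}
Second, for $\BK$ we may add $\|\nabla v\|_{L^2(\Sigma^+\cap\{t\in I\})}$ to the
left side of \eqref{loc}, because for homogeneous solutions that bound is the
usual energy estimate.

Now suppose that $\BK v=f_1+f_2$ in $\M$, with all three functions supported in
$\{r\le4R\}$. Apply \eqref{loc} on $[t_j,j+1]$, where $t_0=0$ and, for $j\ge1$,
$t_j\in I_{j-1}$ is a time at which the energy of $v$ does not exceed its average
over $I_{j-1}$. Square summation gives
\begin{equation}\label{mid}
\|v\|_\Str\lesssim E[v](0)^{1/2}+\|v\|_{H^1(\M)}+\|f_1\|_{\Str'}+\|f_2\|_{L^2}.
\end{equation}

\medskip
{\bf The damped model.} Let $Y=(\R/\Z)\times\S^2$, with variables $(y,\omega)$,
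$|y|\le1/2$. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product
and norm of $L^2(Y,dy\,d\omega)$. Fix smooth periodic functions $r(y)\in(5/2,7/2)$
and $m(y)\ge0$, $m\not\equiv0$, such that $r(y)=3+y$ and $m(y)=0$ for $|y|\le1/4$.
In $-\varrho^2\BK$ replace $r$ by $r(y)$ and $\partial_r$ by $\partial_y$, and add
$m$. By \eqref{box} the result is
\[
L=\alpha\partial_t^2+2\gamma\partial_t\partial_\phi+A,\qquad
A=-\partial_y\Delta\partial_y-\Delta_{\S^2}+\frac{a^2}{\Delta}\partial_\phi^2+m,
\]
with $\alpha=(r^2+a^2)^2/\Delta-a^2\sin^2\theta$ and $\gamma=2ar/\Delta$. Thus
$L=-\varrho^2\BK$ for $|y|\le1/4$. For small $a$ the operator $A$ is elliptic and
invertible, and
\[
E_Y[v]:=\la\alpha v_t,v_t\ra+\la Av,v\ra\approx\|v_t\|^2+\|v\|_{H^1}^2 .
\]
If $Lw+dw_t=G$ with $d=d(y)$ real, then, as $\gamma\partial_\phi$ is skew-adjoint,
\begin{equation}\label{energy}
\frac{d}{dt}E_Y[w]=-2\la dw_t,w_t\ra+2\Re\la G,w_t\ra .
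\end{equation}

Let $\beta:\R\to[0,1]$ be smooth, equal to $0$ on $[-1/2,1/2]$ and to $1$ outside
$(-1,1)$. For $0<\e<1/16$ we set
\[
b(y)=b_*\beta(y/\e)^2,\qquad L_b=L+b\partial_t ,
\]
where $b_*\ge1$ is an absolute constant chosen below. We refer to the (complex
valued) solutions of $L_bv=0$ as \emph{damped waves}. They satisfy
\begin{equation}\label{diss}
E_Y[v](T)+2\int_0^T\|b^{1/2}v_t\|^2dt=E_Y[v](0).
\end{equation}
The precise form of \eqref{key} is as follows.

\begin{theorem}\label{L6}
If $\e$ is small enough, and $|a|$ is small enough depending on $\e$, then there
is $c>0$ such that all damped waves satisfy
\[
\|v(t)\|_{L^6}+\|v_t(t)\|_{H^{-1,6}}\lesssim e^{-ct}E_Y[v](0)^{1/2},\qquad t\ge0 .
\]
\end{theorem}

We begin by constructing $X$. Let $\tau$ and $\zeta=(\xi,\eta)$ be dual to $t$ and
$(y,\omega)$, and let $\Phi$ be the symbol of $-i\partial_\phi$, so that
$|\Phi|\le|\eta|$. The principal symbol of $L$ is
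\[
p_L=\Delta\xi^2-\tau^2V(r,a\Phi/\tau)+|\eta|^2+2a\tau\Phi+a^2\tau^2\sin^2\theta,
\qquad V(r,\mu)=\frac{(r^2+a^2+\mu)^2}{\Delta}.
\]
Its zero set $\Ch$ consists of two sheets $\tau=\tau_\pm(y,\omega,\zeta)$, with
$\pm\tau_\pm\approx|\zeta|$. Hence $\mu=a\Phi/\tau$ is $O(a)$ near $\Ch$. When
$a=\mu=0$ we have
\[
V=\frac{r^3}{r-2}=27+s_0^2,\qquad s_0=(r-3)\sqrt{\frac{r+6}{r-2}} .
\]
For small $a$ and $\mu$, therefore, $V$ has a nondegenerate critical point close
to $r=3$. Taylor's formula at that point gives $V=V_*(\mu)+s(r,\mu)^2$ on
$[5/2,7/2]$, where $s$ is smooth in $(r,\mu,a)$ and equals $s_0$ when $a=\mu=0$.
Near $\Ch$ we can then write
\[
p_L=\tilde\sigma\sigma+k,\qquad \sigma=\sqrt\Delta\,\xi+\tau s,\qquad
\tilde\sigma=\sqrt\Delta\,\xi-\tau s .
\]
Here $k$ does not depend on $y,\xi,t,\phi$, while $\sigma$ depends only on
$y,\xi,\tau,\Phi$. So $\{k,\sigma\}=0$, and
\begin{equation}\label{bracket}
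\{p_L,\sigma\}=\nu\sigma,\qquad
\nu=\{\tilde\sigma,\sigma\}=2\sqrt\Delta\,\tau\,\partial_ys .
\end{equation}

Let $L_0$ and $\Delta_0$ be the values of $L$ and $\Delta$ at $a=0$. In that case
$i\sigma$ and $i\nu$ are the symbols of the vector fields
\[
X_0=\sqrt{\Delta_0}\,\partial_y+s_0\partial_t
\qquad\text{and}\qquad n\partial_t,\quad n(y)=2\sqrt{\Delta_0}\,\partial_ys_0 ,
\]
and \eqref{bracket} says that the differential operator
$D=[L_0,X_0]+n\partial_tX_0$ has order one. Observe that $n(0)=6\sqrt3>1$. Taking
$b_*=1+\max|n|$, we obtain for all small $\e$
\begin{equation}\label{bn}
1\le b+n\le2b_*\qquad\text{on all of }Y .
\end{equation}
Thus commuting with $X_0$ supplies damping in the region where $b$ vanishes.

For $a\ne0$ we need classical pseudodifferential operators on $Y$. Let $\A^l$ be
the class of finite sums $\sum_jT_j\partial_t^j$ with $T_j\in\Psi^{l-j}(Y)$
independent of $t$. When $T\in\A^l$ acts on a damped wave, we can use the equation
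to eliminate $\partial_t^j$ for $j\ge2$. This replaces $T$ by an operator
$T_0+T_1\partial_t\in\A^l$ with the same principal symbol on $\Ch$. If that symbol
vanishes on $\Ch$, then $T_0+T_1\partial_t\in\A^{l-1}$, because a linear function
of $\tau$ with two distinct zeros is zero. Consequently, for damped waves,
\begin{equation}\label{red}
\|Tv\|\le C_\e E_Y[v]^{1/2}\quad
\begin{array}{l}
\text{if $T\in\A^1$, or if $T\in\A^2$ and its}\\
\text{principal symbol vanishes on $\Ch$.}
\end{array}
\end{equation}
The constant is uniform for small $a$ and for $T$ in a bounded set.

The symbols $a^{-1}(\sigma-\sigma|_{a=0})$ and $a^{-1}(\nu-n\tau)$ are real,
homogeneous of degree one, and smooth in $a$. Replace each by the linear function
of $\tau$ which has the same values at $\tau=\tau_\pm$, multiply by $i$, and
quantize. We obtain operators
\[
X=X_0+aB,\qquad N=n\partial_t+aB'
\]
whose principal symbols on $\Ch$ are $i\sigma$ and $i\nu$. Here $B$ and $B'$ stay
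bounded in $\A^1$ as $a\to0$, and each has the form $iB_0+B_1\partial_t$, where
$B_0\in\Psi^1$ and $B_1\in\Psi^0$ have real principal symbols. The Hamilton field
of $p_L$ is tangent to $\Ch$, so on $\Ch$ the principal symbol of $[L,X]$ is
$\{p_L,\sigma\}=\nu\sigma$. That of $NX$ is $-\nu\sigma$. Since $L$ depends
smoothly on $a$, it follows that
\begin{equation}\label{comm}
[L,X]+NX=D+aT_*,
\end{equation}
where $T_*$ stays bounded in $\A^2$ and its principal symbol vanishes on $\Ch$.

\begin{proposition}\label{decay}
Let $\e$ be small enough, and let $|a|$ be small enough depending on $\e$. For a
smooth damped wave $v$ set $\E=E_Y[v]+E_Y[Xv]$. Then
$\E(t)\lesssim e^{-ct}\E(0)$ for some $c>0$.
\end{proposition}

\begin{proof}
In this proof $C$ is independent of both $\e$ and $a$, while $C_\e$ is independent
of $a$. Time integrals are over $[0,T]$. If $Lw+dw_t=G$ with $0\le d(y)\le2b_*$,
then pairing the equation with $w$ gives
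\[
\frac d{dt}\Re\la\alpha w_t,w\ra+\la Aw,w\ra
=\la\alpha w_t,w_t\ra+2\Re\la\gamma w_t,\partial_\phi w\ra+\Re\la G-dw_t,w\ra .
\]
By integration and Cauchy-Schwarz,
\begin{equation}\label{equi}
\int E_Y[w]\le C\Big(E_Y[w](0)+E_Y[w](T)+\int\big(\|w_t\|^2+\|G\|^2\big)\Big).
\end{equation}

{\bf Step 1: the estimate for $Xv$.} By \eqref{comm}, the function $w=Xv$ solves
$Lw+(b+n)w_t=G$ with
\[
G=Dv-\sqrt{\Delta_0}\,b'v_t+a\big(T_*v+[b,B]\partial_tv-B'w\big).
\]
We have $|b'|\le C_\e b^{1/2}$, $[b,B]\partial_t\in\A^1$ and
$\|B'w\|\le CE_Y[w]^{1/2}$. Hence \eqref{diss} and \eqref{red} give
\[
\int\|G\|^2\le C\int E_Y[v]+C_\e\Big(\E(0)+a^2\int\E\Big).
\]
On the other hand, \eqref{energy} and \eqref{bn} show that
$E_Y[w](T)+\int\|w_t\|^2\le E_Y[w](0)+\int\|G\|^2$. Together with \eqref{equi}
this yields
\begin{equation}\label{step1}
E_Y[w](T)+\int E_Y[w]\le C\int E_Y[v]+C_\e\Big(\E(0)+a^2\int\E\Big).
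\end{equation}

{\bf Step 2: the estimate for $v$.} Choose a smooth real periodic $h(y)$ with
$|h|\le2\e$ and $h\sqrt{\Delta_0}=y$ for $|y|\le\e$. Write
$B=iB_0+B_1\partial_t$. Since $w_t=Xv_t$, integration by parts gives
\begin{align*}
2\Re\la w_t,hv_t\ra={}&-\big\la(h\sqrt{\Delta_0})'v_t,v_t\big\ra
+\frac d{dt}\Re\big\la h(s_0+aB_1)v_t,v_t\big\ra\\
&+a\Re\big\la i(hB_0-B_0^*h)v_t+(hB_1-B_1^*h)v_{tt},\,v_t\big\ra .
\end{align*}
The left side is at most $C\e\E$ in absolute value. Because $B_0$ and $B_1$ have
real principal symbols, the operator acting on $v$ in the last term belongs to
$\A^1$. By \eqref{red}, that term is at most $C_\e|a|\E$ in absolute value.
Finally, $(h\sqrt{\Delta_0})'=1$ for $|y|\le\e$, and $b\ge1$ elsewhere.
Integrating in time and using \eqref{diss}, we get
\[
\int\|v_t\|^2\le(C\e+C_\e|a|)\int\E+C_\e\E(0).
\]
By \eqref{equi} with $d=b$ and $G=0$, the same bound holds for $\int E_Y[v]$.

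{\bf Step 3: conclusion.} Combining Step 2 with \eqref{step1} and \eqref{diss},
\[
\E(T)+\int\E\le(C\e+C_\e|a|)\int\E+C_\e\E(0).
\]
Fix $\e$, and then restrict $a$, so that $C\e+C_\e|a|\le1/2$. Then
$\E(T)+\int\E\lesssim\E(0)$. By time translation, $\E(T)\lesssim\E(t)$ for all
$t\le T$, and hence $T\E(T)\lesssim\int\E\lesssim\E(0)$. So $\E(T)\le\E(0)/2$ for
some fixed $T$, and iteration gives exponential decay.
\end{proof}

The next lemma turns the decay of $Xv$ into a gain in the Sobolev embedding.

\begin{lemma}\label{gain}
Let $W\in\Psi^1(Y)$ have a real principal symbol $\sigma$ with
$\partial_\xi\sigma>0$. There is $\vartheta>0$ such that, for $0<\delta\le1$,
\[
\|w\|_{H^1}\le1,\quad\|w\|+\|Ww\|\le\delta
\qquad\Longrightarrow\qquad\|w\|_{L^6}\lesssim\delta^\vartheta .
\]
\end{lemma}

\begin{proof}
By a partition of unity in product charts we may work on $\R^3$, with
$\partial_\xi\sigma\ge c>0$ everywhere and with $W$ the standard quantization of
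$\sigma$, smoothed near $\zeta=0$. Let $P_\lambda$ be the dyadic Littlewood-Paley
projections, with symbols $\varphi_\lambda(\zeta)$. The refined Sobolev inequality
of G\'erard, Meyer and Oru \cite{GMO} states that
\[
\|w\|_{L^6}\lesssim\|w\|_{\dot H^1}^{1/3}
\Big(\sup_\lambda\lambda^{-1/2}\|P_\lambda w\|_{L^\infty}\Big)^{2/3}.
\]
It thus suffices to bound $\lambda^{-1/2}\|P_\lambda w\|_{L^\infty}$ by a positive
power of $\delta$. For $\lambda\le1$ this is Bernstein's inequality.

Let $\lambda>1$ and $0<\kappa\le1$. Take $\psi\in C_0^\infty(\R)$ equal to $1$
near $0$, and set $\psi_\kappa=\psi(\sigma/(\kappa\lambda))$. By the composition
formula,
\[
P_\lambda=\Op(\varphi_\lambda\psi_\kappa)+Q_1W+Q_2,\qquad
Q_1=\Op\big(\varphi_\lambda(1-\psi_\kappa)/\sigma\big).
\]
Here $Q_1$ and $Q_2$ have symbols in $S^{-1}_{1,0}$, and each of their seminorms
is bounded by a power of $\kappa^{-1}$, uniformly in $\lambda$. So for some fixed
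$J$ we have $\|Q_1Ww+Q_2w\|_{H^1}\lesssim\kappa^{-J}\delta$.

At each point of $\R^3$, the $\zeta$-support of $\varphi_\lambda\psi_\kappa$ has
measure $O(\kappa\lambda^3)$, since $\partial_\xi\sigma\ge c$. Cauchy-Schwarz in
$\zeta$ then gives
$\|\Op(\varphi_\lambda\psi_\kappa)w\|_{L^\infty}\lesssim(\kappa\lambda)^{1/2}$.
Now write $P_\lambda=\tilde P_\lambda P_\lambda$ with a slightly wider projection
$\tilde P_\lambda$. It is uniformly bounded on $L^\infty$, and it maps $H^1$ to
$L^\infty$ with norm $O(\lambda^{1/2})$. Therefore
\[
\lambda^{-1/2}\|P_\lambda w\|_{L^\infty}\lesssim\kappa^{1/2}+\kappa^{-J}\delta ,
\]
and we choose $\kappa=\delta^{1/(J+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{L6}]
The value of $c>0$ may change from line to line. We first consider a smooth damped
wave $z$ with $E_Y[z](0)+E_Y[z_t](0)\le1$. Since $z_t$ is also a damped wave and
$A$ is elliptic, we have $\|z\|_{H^2}+\|z_t\|_{H^1}\lesssim1$ for all $t\ge0$.
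Also $E_Y[Xz](0)\lesssim1$, by \eqref{red} applied to $z_t$. So
Proposition~\ref{decay} gives $E_Y[z]+E_Y[Xz]\lesssim e^{-ct}$.

Let $\Lambda_\pm,W_\pm\in\Psi^1(Y)$ have principal symbols $\tau_\pm$ and
$\sigma_\pm=\sigma|_{\tau=\tau_\pm}$, and set $z_\pm=(D_t-\Lambda_\mp)z$, where
$D_t=-i\partial_t$. The operator
\[
iW_\pm(D_t-\Lambda_\mp)-(D_t-\Lambda_\mp)X\in\A^2
\]
has principal symbol $i(\tau-\tau_\mp)(\sigma_\pm-\sigma)=0$ on both sheets of
$\Ch$. By \eqref{red},
\[
\|z_\pm\|+\|W_\pm z_\pm\|\lesssim\big(E_Y[z]+E_Y[Xz]\big)^{1/2}\lesssim e^{-ct},
\qquad\|z_\pm\|_{H^1}\lesssim1 .
\]
When $a=0$ we have $\tau_\pm^2=(\Delta_0\xi^2+|\eta|^2)/(27+s_0^2)$, so that
\[
\partial_\xi\sigma_\pm\ge\sqrt{\Delta_0}\,\Big(1-\frac{|s_0|}{\sqrt{27+s_0^2}}\Big)>0 .
\]
By compactness, $\partial_\xi\sigma_\pm>0$ for small $a$ as well.
Lemma~\ref{gain} now shows that $\|z_\pm\|_{L^6}\lesssim e^{-ct}$. We have
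$z_+-z_-=(\Lambda_+-\Lambda_-)z$ with $\Lambda_+-\Lambda_-$ elliptic, and
$D_tz=z_++\Lambda_-z$. Hence
\begin{equation}\label{zdecay}
\|z\|_{H^{1,6}}+\|z_t\|_{L^6}
\lesssim\|z_+\|_{L^6}+\|z_-\|_{L^6}+\|z\|_{H^1}\lesssim e^{-ct}.
\end{equation}

Given a damped wave $v$ with $E_Y[v](0)=1$, let $z$ be the damped wave with data
\[
z(0)=-A^{-1}\big(\alpha v_t+2\gamma\partial_\phi v+bv\big)(0),\qquad z_t(0)=v(0).
\]
Then $z_{tt}(0)=v_t(0)$, so $z_t=v$ and $E_Y[z](0)+E_Y[z_t](0)\lesssim1$. The
theorem follows from \eqref{zdecay} and the equation
$\alpha v_t=-Az-(2\gamma\partial_\phi+b)z_t$.
\end{proof}

From now on $\e$ is fixed, and $a$ is so small that Theorem~\ref{L6} and (A) hold.
Neither restriction involves the Strichartz exponents. We next derive the
Strichartz estimates for the model.

\begin{proposition}\label{model}
a) If $(\rho_1,p_1,q_1)$ is nonsharp, then there is $c>0$ such that damped waves
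satisfy $\|v\|_{S_1(I_j)}\lesssim e^{-cj}E_Y[v](0)^{1/2}$ for all $j\ge0$.

b) If at least one of the Strichartz pairs $(\rho_1,p_1,q_1)$, $(\rho_2,p_2,q_2)$
is nonsharp, then the solution of $L_bv=F$ with zero data satisfies
$\|v\|_{\ell^2S_1}\lesssim\|F\|_{\ell^2S_2'}$.
\end{proposition}

\begin{proof}
a) By \eqref{loc} and \eqref{diss}, the bound holds with $c=0$ for every
Strichartz pair. By Theorem~\ref{L6}, it holds with $c>0$ for the pair
$(1,\infty,6)$. For small $\vartheta>0$ define $(\bar\rho,\bar p,\bar q)$ by
\[
\Big(\rho_1,\frac1{p_1},\frac1{q_1}\Big)
=(1-\vartheta)\Big(\bar\rho,\frac1{\bar p},\frac1{\bar q}\Big)
+\vartheta\Big(1,0,\frac16\Big).
\]
Since the given pair is nonsharp and $q_1<\infty$, this is again a Strichartz pair
with $\bar q<\infty$. The claim follows from the interpolation inequality for
Sobolev norms and H\"older's inequality in $t$.

b) By time translation and Young's inequality for sequences, it suffices to show
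that if $F$ is supported in $I_0$ then
\begin{equation}\label{offdiag}
\|v\|_{S_1(I_j)}\lesssim e^{-cj}\|F\|_{S_2'(I_0)},\qquad j\ge0 .
\end{equation}
The estimate \eqref{loc} gives this for $j=0$, and it also bounds $E_Y[v](1)$. If
the first pair is nonsharp, \eqref{offdiag} then follows from (a).

If the second pair is nonsharp we use duality. For $j\ge1$ let $z$ solve
$Lz=bz_t$ on $[0,j]$, with the same Cauchy data as $v$ at $t=j$. The two equations
give
\[
\frac d{dt}\big(\la\alpha v_t,z_t\ra+\la Av,z\ra\big)=\la F,z_t\ra,
\qquad\text{and so}\qquad E_Y[v](j)=\int_0^1\la F,z_t\ra\,dt .
\]
The reflection $(t,\phi)\mapsto(j-t,-\phi)$ preserves $L$. It turns $z$ into a
damped wave with initial energy $E_Y[v](j)$, and it maps $I_0$ to $I_{j-1}$. By
(a) for the second pair, the last integral is
$\lesssim e^{-cj}\|F\|_{S_2'(I_0)}E_Y[v](j)^{1/2}$. Hence
$E_Y[v](j)^{1/2}\lesssim e^{-cj}\|F\|_{S_2'(I_0)}$, and \eqref{loc} on $I_j$ gives
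\eqref{offdiag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K=\{r_e\le r\le4R,\ |r-3|\ge\e/2\}$. Take a radial partition of unity
$1=\chi_0+\chi_1+\chi_2$ with $\chi_0=1$ for $|r-3|\le1/8$ and $\chi_2=1$ for
$r\ge3R$, and radial cutoffs $\tilde\chi_i$ equal to $1$ near the support of
$\chi_i$. We arrange that $\tilde\chi_0$, $\tilde\chi_1$, $\tilde\chi_2$ are
supported in
\[
\{|r-3|<1/4\},\qquad K,\qquad\{r>R\},
\]
respectively. The derivatives of all these cutoffs are then supported in $K$. We
identify $\{|r-3|<1/4\}$ with a subset of $Y$.

{\bf Step 1: removing the source.} We construct $v=\sum_i\tilde\chi_iv_i$ with
zero data, such that $\BK v-f$ is supported in $\R_+\times K$ and
\begin{equation}\label{param}
\|v\|_\Str+\|\BK v-f\|_{L^2}\lesssim\|f\|_{\Str'} .
\end{equation}

Let $v_0$ solve $L_bv_0=-\varrho^2\chi_0f$ with zero data. The second pair is
nonsharp, so Proposition~\ref{model}(b) bounds $v_0$ in both $\ell^2S_1$ and
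$\ell^2S_0$. By \eqref{emb}, this controls $\|\tilde\chi_0v_0\|_\Str$ and the
$L^2$ norm of
\[
\BK(\tilde\chi_0v_0)-\chi_0f
=\varrho^{-2}\big(\tilde\chi_0b\,\partial_tv_0-[L,\tilde\chi_0]v_0\big),
\]
which is supported in $\R_+\times K$.

Let $v_{1,j}$ be the forward solution of $\BK v_{1,j}=1_{I_j}\chi_1f$ in $\M$, and
set $v_1=\sum_j\psi(t-j)v_{1,j}$. Here $\psi$ is smooth, equal to $1$ for $t\le1$
and to $0$ for $t\ge2$. Apply \eqref{loc} on each $[j,j+2]$ and square sum using
\eqref{emb}. This bounds $\tilde\chi_1v_1$ in $H^1(\M)$, and it bounds in $L^2$
the error
\[
\BK(\tilde\chi_1v_1)-\chi_1f=\sum_j[\BK,\tilde\chi_1\psi(t-j)]v_{1,j}.
\]
Then \eqref{mid} controls $\|\tilde\chi_1v_1\|_\Str$.

Let $v_2$ solve $\Box_\infty v_2=\chi_2f$ with zero data. The error
$[\BK,\tilde\chi_2]v_2$ is bounded in $L^2$ by \eqref{farLE}. The norm
$\|\tilde\chi_2v_2\|_\Str$ is controlled by \eqref{far}, except for the
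contribution of $v_2\nabla\tilde\chi_2$. That term is bounded in $L^2H^1$ by
\eqref{farLE} and in $L^\infty H^1$ by the energy, hence in
$L^{p_1}\dot H^{-\rho_1,q_1}$ by \eqref{sob}. This proves \eqref{param}.

{\bf Step 2: the remainder.} The function $w=u-v$ has the same data as $u$, and
$\BK w$ is supported in $\R_+\times K$. By \eqref{LE} and \eqref{param},
\[
E[w](\Sigma^+)+\sup_tE[w](t)+\|w\|^2_{H^1(\R_+\times K)}
\lesssim E[u](0)+\|f\|_{\Str'}^2 .
\]
Therefore each $\BK(\chi_iw)=\chi_i\BK w+[\BK,\chi_i]w$ is supported in
$\R_+\times K$ and bounded in $L^2$ by the same quantity. Since $b\chi_0$ is
supported in $K$, this $L^2$ bound also holds for
\[
L_b(\chi_0w)=-\varrho^2\BK(\chi_0w)+b\chi_0w_t .
\]
The first pair is nonsharp and $L^2\subset\ell^2S_0'$. So
Proposition~\ref{model}, with part (a) for the data and part (b) for the source,
bounds $\nabla(\chi_0w)$ in $L^{p_1}\dot H^{-\rho_1,q_1}$. The same bound for
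$\chi_1w$ follows from \eqref{mid}, and for $\chi_2w$ from \eqref{far}. This
proves \eqref{mainest} when $q_1,q_2<\infty$.

{\bf Step 3: the case $q=\infty$.} Consider a pair $(\rho,p,\infty)$ with
$2<p<\infty$. Choose $\delta>0$ small and $\bar q<\infty$ large, so that
$1/p_\pm=1/p\pm\delta$ defines nonsharp pairs $(\rho_\pm,p_\pm,\bar q)$.
Bernstein's inequality on $\R^3$ gives
\[
\|P_\lambda g\|_{\dot H^{-\rho,\infty}}
\lesssim\lambda^{\mp\delta}\|g\|_{\dot H^{-\rho_\pm,\bar q}},\qquad
\|P_\lambda g\|_{\dot H^{\rho_\pm,\bar q'}}
\lesssim\lambda^{\mp\delta}\|g\|_{\dot H^{\rho,1}} .
\]
Summing the first bound over dyadic $\lambda$, we obtain
\[
\|g\|_{\dot H^{-\rho,\infty}}\lesssim
\|g\|^{1/2}_{\dot H^{-\rho_+,\bar q}}\|g\|^{1/2}_{\dot H^{-\rho_-,\bar q}} .
\]
We apply this to $\nabla u(t)$, extended across $r=r_e$ by a reflection of high
order, which is bounded on both spaces on the right. H\"older's inequality in $t$
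then gives \eqref{mainest} for $q_1=\infty$.

For $q_2=\infty$, extend $f$ to $\R^3$ and normalize
$F(t)=\|f(t)\|_{\dot H^{\rho,1}}$ so that $\|F\|_{L^{p'}}=1$. Write $f=f_-+f_+$,
where $f_-(t)=\sum_{\lambda\le F(t)^{p'}}P_\lambda f(t)$. The second bound gives
\[
\|f_\pm(t)\|_{\dot H^{\rho_\pm,\bar q'}}\lesssim F(t)^{1\mp\delta p'}
=F(t)^{p'/p_\pm'} .
\]
Thus $f_\pm$ is bounded in $L^{p_\pm'}\dot H^{\rho_\pm,\bar q'}$, and
\eqref{mainest} follows by linearity from the cases already proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to
filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{D} S. Dyatlov, \emph{Spectral gaps for normally hyperbolic trapping},
Ann. Inst. Fourier 66 (2016), 55--82.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, \emph{In\'egalit\'es de Sobolev
pr\'ecis\'ees}, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles
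1996--1997, Exp. IV, \'Ecole Polytechnique.

\bibitem{HK1} G. Holzegel and C. Kauffman, \emph{A note on the wave equation on
black hole spacetimes with small non-decaying first order terms},
arXiv:2005.13644.

\bibitem{HK2} G. Holzegel and C. Kauffman, \emph{The wave equation on subextremal
Kerr spacetimes with small non-decaying first order terms}, arXiv:2302.06387.

\bibitem{MMTT} J. Marzuola, J. Metcalfe, D. Tataru and M. Tohaneanu,
\emph{Strichartz estimates on Schwarzschild black hole backgrounds}, Comm. Math.
Phys. 293 (2010), 37--83.

\bibitem{Ma} G. Mavrogiannis, \emph{Relatively non-degenerate integrated decay
estimates on subextremal Kerr de Sitter}, arXiv:2503.22090.

\bibitem{MT} J. Metcalfe and D. Tataru, \emph{Global parametrices and dispersive
estimates for variable coefficient wave equations}, Math. Ann. 353 (2012),
1183--1237; arXiv:0707.1191.

\bibitem{MT2} J. Metcalfe and D. Tataru, \emph{Decay estimates for variable
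coefficient wave equations in exterior domains}, in Advances in Phase Space
Analysis of Partial Differential Equations, Birkh\"auser, 2009, 201--216.

\bibitem{MSS} G. Mockenhaupt, A. Seeger and C. D. Sogge, \emph{Local smoothing of
Fourier integral operators and Carleson-Sj\"olin estimates}, J. Amer. Math. Soc. 6
(1993), 65--130.

\bibitem{Ta} D. Tataru, \emph{Strichartz estimates for second order hyperbolic
operators with nonsmooth coefficients III}, J. Amer. Math. Soc. 15 (2002),
419--442.

\bibitem{TT} D. Tataru and M. Tohaneanu, \emph{A local energy estimate on Kerr
black hole backgrounds}, Int. Math. Res. Not. 2011, 248--292; arXiv:0810.5766.

\bibitem{T} M. Tohaneanu, \emph{Strichartz estimates on Kerr black hole
backgrounds}, Trans. Amer. Math. Soc. 364 (2012), 689--702.

\bibitem{WZ} J. Wunsch and M. Zworski, \emph{Resolvent estimates for normally
hyperbolic trapped sets}, Ann. Henri Poincar\'e 12 (2011), 1349--1385.

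\end{thebibliography}

\end{document}
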